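\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Gieseker--Petri theorems for secant planes of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the smoothing theorem of Cotterill, He and Zhang for inclusions of limit linear series from the case $\rho=\mu=0$ to arbitrary $\rho$ and $\mu$. We deduce that every scheme of secant planes to a general linear series on a general curve is smooth of the expected dimension. We then let the series vary, and show that the scheme of all series $g^s_m$ equipped with a $d$-secant plane is smooth whenever $g\geq 2d^2$, or $g\geq (s+7)d$, or $d\leq5$. For each $d$, this answers a question of Cela and Lian in all but finitely many genera, in characteristic zero.
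\end{abstract}

\maketitle

\section{Introduction}

By the Gieseker--Petri theorem \cite{Gi}, the linear series $g^s_m$ on a general curve $C$ of genus $g$ form a smooth scheme $G^s_m(C)$ of dimension $\rho=g-(s+1)(g-m+s)$. One would like a similar statement for series that meet a linear space in many points. A $d$-secant $(d-r-1)$-plane to a $g^s_m$ corresponds to an inclusion
\begin{equation}\label{incl}
g^{s-d+r}_{m-d}+D\hookrightarrow g^s_m,
\end{equation}
where $D$ is an effective divisor of degree $d$. The inclusions into a fixed series $\ell$ form a scheme $G_\ell$ of expected dimension $\mu=d-r(s+1-d+r)$. All inclusions together form a scheme $G(C)$ of expected dimension $\rho+\mu$.

Farkas \cite{F1} proved that these are the true dimensions when $C$ and $\ell$ are general, and Cotterill \cite{Co} studied the resulting counting problems. Cotterill, He and Zhang \cite{CHZ} proved a smoothing theorem for inclusions into one particular limit series on an elliptic chain when $\rho=\mu=0$. It implies that the finite scheme $G_\ell$ is reduced in that case. Recently Cela and Lian \cite{CL} determined exactly when $G(C)$ has a generically smooth component of base-point-free inclusions. They leave open whether $G(C)$ is smooth \cite[\S2.2]{CL}.

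We work over $\CC$ and prove three results.
\begin{enumerate}
\item The smoothing theorem holds for all $\rho\geq0$ and all $\mu$. Refined inclusions into the distinguished limit series are the special fiber of a smooth family of relative dimension $\mu$ (Theorem~\ref{smoothing}).
\item For general $C$ and general $\ell$, the scheme $G_\ell$ is smooth of dimension $\mu$, with no numerical hypothesis (Theorem~\ref{general}). Hence the secant loci in the symmetric products of $C$ have the singularities of generic determinantal varieties.
\item For general $C$, the whole of $G(C)$ is smooth of dimension $\rho+\mu$ if $d\le5$, or $g\geq (s+7)d$, or $g\geq 2d^2$ (Theorem~\ref{main}). Here $\mu$ may be negative, so that only special series have secant planes.
\end{enumerate}
Throughout, the empty scheme counts as smooth of every dimension.

For the first two results we follow the strategy of Chan, Osserman and Pflueger \cite{COP}. After a base change every limit is refined, so smoothness can be checked one component at a time. The new point is a transversality statement that allows any number of points of $D$ on a component.

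For the third result we cannot choose the limit of the ambient series, and Chan's example in \cite{CHZ} shows that limit inclusions can have excess dimension. We degenerate the obstruction instead. As in Arbarello and Cornalba's approach to Petri's conjecture \cite{AC}, a singularity that persists on a general curve yields a tensor that vanishes twice along the diagonal of $C\times C$. We follow its order along an elliptic chain, as in \cite{EH1} and \cite{F2}. This alone gives no contradiction once $d\geq6$. We then show that, while the order grows as slowly as possible, the leading coefficients of the tensor must depend algebraically on the moduli of many components, and we compare transcendence degrees. The moduli of the components are also used, in a different way, in \cite{LOTZ}.

\subsection{Roadmap}
Section~\ref{basic} fixes notation and describes limits of tensors. Section~\ref{sm} proves the smoothing theorem and its consequences for a general series. Section~\ref{obs} identifies the obstruction to the smoothness of $G(C)$. Section~\ref{ell} studies it on one elliptic curve, and Section~\ref{chain} on a chain. Section~\ref{open} records the cases that we do not settle.

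\section{Basic definitions}\label{basic}

We fix integers $g\geq2$, $s\geq 0$, $m$, $d\geq1$ and $0\le r\le d$. We put
\[
k=s+1-d+r,\qquad u=g-m+s,\qquad \gamma=k(s+1-k),
\]
and assume that $k\geq1$. Thus $\mu=d+\gamma-kd$.

\begin{defn}
An \emph{inclusion} on a smooth curve $C$ is a tuple $(L,V,D,W)$ with $\ell=(L,V)\in G^s_m(C)$, $D\in C_d$, and $W\subset V$ a $k$-dimensional space of sections vanishing on $D$. The scheme $G_\ell\subset C_d\times\Gr(k,V)$ is defined by the $kd$ equations expressing that $W\to H^0(L|_D)$ is zero. The same equations, with $\ell$ varying, define $G(C)$.
\end{defn}

Let $B$ be the spectrum of the ring of algebraic power series in $t$. A family over $B$ may also be viewed over a small disc. Let $X_0=E_1\cup\dots\cup E_g$ be a chain of elliptic curves with marked points $p_i,q_i\in E_i$, where $q_i$ is glued to $p_{i+1}$ and no $p_i-q_i$ is torsion. A \emph{degeneration to $X_0$} is a regular family $\mc X/B$ with smooth generic fiber $X_\eta$, whose special fiber is $X_0$ with chains of rational curves inserted at the nodes. By \emph{base change} we mean a finite base change followed by minimal resolution. Rational points of $X_\eta$ specialize to smooth points of the special fiber.

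Let $L$ be a line bundle of degree $m$ on $X_\eta$, and let $X$ be a component of the special fiber. The extension $\mc L_X$ of $L$ with degree $0$ on all other components determines a lattice $\mc V_X$ in each $V\subset H^0(L)$. Its reduction $V_X\subset H^0(X,L_X)$ is the \emph{aspect} of $V$ on $X$ \cite{EH2}. Let $N$ be a second line bundle, of degree $m'$. After scaling by a power of $t$, a nonzero $\xi\in H^0(L)\otimes H^0(N)$ has a nonzero aspect $\xi_X\in H^0(L_X)\otimes H^0(N_X)$.

\begin{defn}
Regard a nonzero tensor $\xi$ on a smooth curve $X$ as a section on $X\times X$. Let $x$ and $y$ be copies of a local coordinate at $P\in X$, and let $\sum_a f_ax^ay^{o-a}$ be the part of $\xi$ of lowest degree at $(P,P)$. We call $o=\ord_P\xi$ the \emph{order} of $\xi$ at $P$. The sequence $f=(f_a)$ is its \emph{form} at $P$, taken up to a scalar and up to translating or reversing the indices. We say that $\xi$ is \emph{doubly vanishing} if it vanishes to order at least two along the diagonal.
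\end{defn}

The nonzero $f_a$ lie on the antidiagonal of a triangular submatrix of the Taylor coefficients of $\xi$. So their number is at most the rank of $\xi$. If $\xi$ is doubly vanishing, then
\begin{equation}\label{moments}
\sum f_a=\sum af_a=0.
\end{equation}
In that case at least three $f_a$ are nonzero, and $o\geq2$.

\begin{lem}\label{node}
Let $X$ and $X'$ be components that meet at $P$.
\begin{enumerate}
\item[(a)] If $v$ is primitive in $\mc V_X$ and $t^\alpha v$ is primitive in $\mc V_{X'}$, then $m-\ord_Pv|_X\le\alpha\le\ord_P(t^\alpha v)|_{X'}$.
\item[(b)] We have $\ord_P\xi_X+\ord_P\xi_{X'}\geq m+m'$. If equality holds, the two forms at $P$ agree.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t=xx'$ near $P$, with $X=\{x'=0\}$. In frames for $\mc L_X$ and $\mc N_X$ we have $\xi=\sum_{a,b\in\ZZ}c_{ab}(t)x^ay^b$ and $\xi_X=\sum c_{ab}(0)x^ay^b$. Frames for $\mc L_{X'}$ and $\mc N_{X'}$ are $x^m$ and $y^{m'}$ times these. In the new frames,
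\[
\xi=\sum c_{ab}(t)\,t^{a+b-m-m'}(x')^{m-a}(y')^{m'-b}.
\]
So $\xi_{X'}$ consists of the terms for which $\ord_tc_{ab}+a+b$ takes its least value $w$. These terms satisfy $a+b\le w\le\ord_P\xi_X$, which is the inequality in (b). If equality holds, then $w=\ord_P\xi_X$, and both forms consist of the $c_{ab}(0)$ with $a+b=w$. The same computation in one variable gives (a), which is due to Eisenbud and Harris \cite{EH2}.
\end{proof}

\section{A smoothing theorem}\label{sm}

\subsection{The ambient series}

\begin{defn}
Let $X$ be a smooth curve of genus $0$ or $1$ with distinct points $p,q$, whose difference is nontorsion in genus $1$. A series $V$ on $X$ is \emph{standard} if, up to twisting by divisors supported on $\{p,q\}$, one of the following holds.
\begin{enumerate}
\item[(I)] $V=H^0(K_X(bp))+H^0(K_X(b'q))$ with $b,b'\geq1$. Equivalently, $V$ is the kernel of $\Res_p$ on $H^0(A)$, where $A=K_X(bp+b'q)$.
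\item[(II)] $X$ is elliptic and $V=H^0(A)$, where $A$ is not the class of a divisor supported on $\{p,q\}$.
\end{enumerate}
\end{defn}

\begin{const}\label{ambient}
Suppose that $u\geq0$ and $\rho\geq0$, so that $g=(s+1)u+\rho$. We define a limit $g^s_m$ on $X_0$, denoted $\ell_0$.

For $i=(s+1)c+b$ with $0\le c<u$ and $1\le b\le s+1$, take on $E_i$ the series (I) with $b'=s+2-b$. Twist it to have degree $m$ and vanishing sequence at $p_i$ equal to
\[
sc+\big(\{b-2,b-1,\dots,b+s-1\}\setminus\{2b-3\}\big).
\]
For $i>(s+1)u$, take a series (II) with $\deg A=s+1$. Twist it to have degree $m$ and vanishing sequence $(i-1-u)+\{0,\dots,s\}$ at $p_i$.

The sequences on the two sides of each node are complementary, so $\ell_0$ is refined. For $\rho=0$ it is the series of word type $(12\cdots(s+1))^u$ used in \cite{CHZ}.
\end{const}

We shall use the following fact. On $(X,p,q)$ as above, the series of given degree and dimension with exactly prescribed vanishing sequences at $p$ and $q$ form a smooth scheme of the expected dimension. In genus $0$ this is the transversality of opposite Schubert cells, and in genus $1$ it is proved in \cite[Theorem 1.5]{COP}.

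In particular, refined limit series on $X_0$ have the expected dimension. By \cite[Theorem 3.4]{EH2}, in any degeneration to $X_0$ the series $\ell_0$ is, after base change, the limit of a series $\ell$ on $X_\eta$. Since $\ell_0$ is refined, the limit of $\ell$ on the whole special fiber is refined too, and its aspects on the inserted rational curves are spanned by monomials. The exponents are consecutive with at most one omission. So \emph{every aspect of $\ell$ is standard}, and this remains true after further base change.

\subsection{Inclusions on one component}

\begin{prop}\label{local}
Let $V$ be standard, with $\dim V=s+1$. Fix Schubert cells in $\Gr(k,V)$ for the flags at $p$ and $q$, of codimensions $c_p$ and $c_q$. Let $Y$ be the scheme of pairs $(D,W)$, where $D$ is effective of degree $j$ on $X\setminus\{p,q\}$, and $W$ lies in both cells and vanishes on $D$. Then $Y$ is smooth of dimension $j+\gamma-c_p-c_q-kj$.
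\end{prop}

\begin{proof}
The flags at $p$ and $q$ on a standard series are opposite, which settles the case $j=0$. Let $j\geq1$. Replacing $A$ by $A(p)$ or $A(q)$, while keeping the prescribed orders, changes neither $Y$ nor $\gamma-c_p-c_q$. So we may assume that $\deg A$ is large, and in case (I) that both $b$ and $b'$ are large.

Let $\widetilde Y$ be the scheme of pairs $(D,W)$ with $W\subset H^0(A(-D))$ having the prescribed vanishing sequences. The Abel--Jacobi map is smooth. By the fact recalled above, $\widetilde Y$ is therefore smooth of the expected dimension. In case (II) we have $Y=\widetilde Y$, and we are done.

In case (I), let $W_+$ and $W_-$ be the subspaces of $W$ consisting of the differentials regular at $p$ and at $q$, respectively. They form subbundles on $\widetilde Y$, of ranks $k_+$ and $k_-$. They meet in zero because $H^0(K_X(-D))=0$, and $\Res_p$ kills both. So $Y$ is the zero scheme of the section $\Res_p$ of $(W/(W_+\oplus W_-))^*$. The two cells in $\Gr(k,H^0(A))$ have codimensions $c_p+k_+$ and $c_q+k_-$. Hence
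\[
\dim\widetilde Y-(k-k_+-k_-)=j+\gamma-c_p-c_q-kj.
\]
It remains to prove transversality. Let $(D,W)\in Y$ and $w\in W$, and suppose that the derivative of $\Res_pw$ vanishes on the tangent space of $\widetilde Y$. We must show that $w\in W_++W_-$.

For $\phi\in H^0(\mc O(D))$, the subspace $(1+\epsilon\phi)W$ defines a tangent vector to $\widetilde Y$. So $\Res_p(\phi w)=0$ for every such $\phi$. By Serre duality, the principal part of $w$ at $p$ is that of a differential $w_-$ that vanishes on $D$ and has no other pole. Put $w_+=w-w_-$. It is regular at $p$, and it suffices to show that $w_+\in W$.

Now keep $D$ fixed, and put $H=H^0(A(-D))$. Let $\mathfrak n_p$ and $\mathfrak n_q$ be the spaces of endomorphisms of $H$ that strictly raise orders at $p$ and at $q$, respectively. The conormal space at $W$ to the cell for $p$ consists of the elements of $\mathfrak n_p$ that kill $W$ and have image in $W$, and likewise for $q$. Our hypothesis gives
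\[
w\otimes\Res_p=\alpha_p+\alpha_q
\]
with $\alpha_p$ and $\alpha_q$ in these two conormal spaces. Also $w_+\otimes\Res_p\in\mathfrak n_p$ and $w_-\otimes\Res_p=-w_-\otimes\Res_q\in\mathfrak n_q$. Therefore
\[
\beta:=\alpha_p-w_+\otimes\Res_p\in\mathfrak n_p\cap\mathfrak n_q.
\]
We claim that $\beta$ kills some $v\in H$ with $\Res_pv\neq0$. Given this, $w_+$ is a multiple of $\alpha_p(v)\in W$.

If $X$ is rational, then $\beta=0$ and the claim is clear. If $X$ is elliptic, then $H$ is spanned by sections of $A(-D)$ with at most two zeros outside $\{p,q\}$. So either $\beta=0$, or the image of $\beta$ is spanned by the unique section $v_0$ with no such zero. As a differential, $v_0$ vanishes on $D$, so it has a pole, say at $p$. Choose $v\in H$ with a simple pole at $p$. Then $\ord_p\beta(v)>-1\geq\ord_pv_0$, so $\beta(v)=0$. The case of a pole at $q$ is symmetric.
\end{proof}

\subsection{Lifting refined inclusions}

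Let $X_1,\dots,X_n$ be the components of the special fiber of $\mc X$, in order, and let $V_j$ be the aspects of $\ell$. A \emph{refined inclusion} consists of effective divisors $D_j$ on $X_j$ and subspaces $W_j\subset V_j$, subject to three conditions. The $D_j$ avoid the nodes and have total degree $d$. Each $W_j$ has dimension $k$ and vanishes on $D_j$. The $W_j$ form a refined limit series.

\begin{thm}\label{smoothing}
Let $\mc X/B$ be a degeneration to $X_0$, and let $\ell$ be a series on $X_\eta$ with limit $\ell_0$ as in Construction~\ref{ambient}. There is a scheme $\mc G$, smooth of relative dimension $\mu$ over $B$, whose special fiber parameterizes the refined inclusions and whose generic fiber is \'etale over $G_\ell$. In particular, every refined inclusion is the limit of an inclusion on $X_\eta$.
\end{thm}

\begin{proof}
We construct one piece of $\mc G$ for each choice of the degrees $d_j=\deg D_j$ and of the vanishing sequences of the $W_j$ at the nodes.

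Let $a_0<\dots<a_s$ be the vanishing sequence of $V_j$ at $P=X_j\cap X_{j+1}$. Choose a basis $(v_i)$ of $\mc V_{X_j}$ such that $(t^{\alpha_i}v_i)$ is a basis of $\mc V_{X_{j+1}}$. Sum the inequalities of Lemma~\ref{node}(a) over $i$. Since the limit of $\ell$ is refined, they are all equalities. After reordering, $v_i$ has order $a_i$ on $X_j$, and $v_i'=t^{m-a_i}v_i$ has order $m-a_i$ on $X_{j+1}$.

Let $I$ index the chosen orders of $W_j$ at $P$. Use the chart of $\Gr(k,\mc V_{X_j})$ on which a subspace has basis $v_i+\sum_{l\notin I}z_{il}v_l$, for $i\in I$. Use the analogous chart of $\Gr(k,\mc V_{X_{j+1}})$, with coordinates $z'_{il}$. Impose the $\gamma$ equations
\[
z'_{il}=t^{a_l-a_i}z_{il}\quad(l>i),\qquad z_{il}=t^{a_i-a_l}z'_{il}\quad(l<i).
\]
For $t\neq0$ they say that the two subspaces coincide. For $t=0$ they define the two Schubert cells at $P$.

Let $D_j$ vary in the $d_j$-th relative symmetric product of $\mc X\setminus\bigcup_{i\neq j}X_i$, and restrict to the open set where the $D_j$ are disjoint. Define $\mc G$ by the equations above, for all nodes, together with the equations $W_j|_{D_j}=0$. Its generic fiber is \'etale over $G_\ell$, by $(D_j)\mapsto\sum D_j$. Altogether we have imposed $(n-1)\gamma+kd$ equations on a smooth $B$-scheme of relative dimension $d+n\gamma$.

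The special fiber is a product of schemes $Y$ as in Proposition~\ref{local}. On the two end components the aspects are complete after removing base points at the node. There we may take the second marked point to be very general with respect to the inclusion under consideration, so that it imposes only an open condition. The codimensions of the two cells at a node add up to $\gamma$. So the special fiber is smooth of dimension
\[
d+n\gamma-(n-1)\gamma-kd=\mu.
\]
By the Jacobian criterion, $\mc G$ is smooth over $B$ along the special fiber. We replace it by its smooth locus. Hensel's lemma gives the last assertion.
\end{proof}

\begin{thm}\label{general}
Let $C$ be a general curve, and let $\ell\in G^s_m(C)$ be general, or arbitrary if $\rho=0$. For all $d$ and $r$, the scheme $G_\ell$ is smooth of dimension $\mu$.
\end{thm}

\begin{proof}
Suppose first that $u<0$. The part of $G(C)$ where $L$ is nonspecial is a Grassmann bundle over an open subset of $C_d\times G^{k-1}_{m-d}(C)$. It is smooth of dimension $\rho+\mu$ by \cite{Gi}, and generic smoothness gives the result.

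Now let $u\geq0$. Take $\mc X$ and $\ell$ as in Theorem~\ref{smoothing}, with $X_\eta$ Petri general. Let $(D,W)$ be a closed point of $G_\ell$. After base change, $W$ is defined over the base, and the points of $D$ and the ramification points of $W$ are rational. None of these points specializes to a node. By \cite[Proposition 2.5]{EH2} the limit of $W$ is then refined, so the limit of $(D,W)$ is a refined inclusion. Theorem~\ref{smoothing} shows that $G_\ell$ is smooth of dimension $\mu$ at $(D,W)$.

Smoothness of the expected dimension is an open condition on $(C,\ell)$. The space of pairs $(C,\ell)$ with $C$ Petri general is irreducible, by \cite{FL} if $\rho>0$ and by \cite{EH3} if $\rho=0$. The theorem follows.
\end{proof}

\begin{cor}
Let $C$ and $\ell$ be as in Theorem~\ref{general}, and let $r\geq1$. The scheme $V^{d-r}_d(\ell)\subset C_d$ of divisors imposing at most $d-r$ conditions on $\ell$ is normal and has rational singularities. Its singular locus is $V^{d-r-1}_d(\ell)$.
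\end{cor}

\begin{proof}
Let $D$ impose exactly $d-r'$ conditions, and put $k'=s+1-d+r'$. Near $D$, the evaluation map is the direct sum of an isomorphism and an $r'\times k'$ matrix vanishing at $D$. Theorem~\ref{general}, applied with $r'$, shows that the entries of this matrix are part of a coordinate system. So $V^{d-r}_d(\ell)$ is locally the product of a smooth variety and a generic determinantal variety. For these the assertions are well known \cite[Chapter 6]{We}.
\end{proof}

\begin{rem}
If $\mu=0$, each factor $Y$ above is finite. The $\CC^*$-action then shows that no inserted rational curve meets $D$, and that the aspects of $W$ on such curves are spanned by monomials. So for every $\rho\geq0$ and $u\geq0$, the secant planes to $\ell$ are in bijection with the refined inclusions on $X_0$ itself.
\end{rem}

\section{The obstruction to smoothness}\label{obs}

Given an inclusion $(L,V,D,W)$ on $C$, put $M=L(-D)$ and $N=K_C\otimes M^{-1}$. Let
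\[
U=H^0(N(-D))\subset U'=H^0(N).
\]

\begin{prop}\label{tensor}
Let $\mc C\to S$ be a versal family of smooth curves, and let $\mc H\to S$ be the family of the schemes $G(C)$. Suppose that $\mc H$ is not smooth of dimension $\dim S+\rho+\mu$ at $(C,L,V,D,W)$. Then the subspace
\begin{equation}\label{space}
W\otimes U'+V\otimes U\subset H^0(L)\otimes H^0(N)
\end{equation}
contains a nonzero doubly vanishing tensor.
\end{prop}

\begin{proof}
Let $T$ be the space of first-order deformations of $(C,L,D)$ over $S$. It has dimension $\dim S+g+d$. An element of $T$ lifts to $\mc H$ exactly when its connecting maps $W\to H^1(M)$ and $V\to H^1(L)$ vanish. These two maps are compatible with the surjection $H^1(M)\to H^1(L)$. Compatible pairs form a space $O$ of dimension $kh^1(M)+(d-r)h^1(L)$, whose dual is \eqref{space}.

The lifts of $0\in T$ form a space of dimension $k(h^0(M)-k)+(d-r)(h^0(L)-s-1)$. If $T\to O$ were surjective, then by Riemann--Roch the tangent space of $\mc H$ would have dimension
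\[
\dim S+g+d-k(u+r)-(d-r)u=\dim S+\rho+\mu.
\]
Every component of $\mc H$ has at least this dimension, so this contradicts the hypothesis. Hence some nonzero $\xi=\sum v_i\otimes v_i'$ in \eqref{space} annihilates the image of $T$.

Let $P$ be a point outside $D$, with local coordinate $x$, and trivialize $L$ near $P$. A first-order differential operator $\Lambda$ on the punctured disc defines an element of $T$, by regluing with $1+\epsilon\Lambda$. Its pairing with $\xi$ is $\pm\Res_P\sum(\Lambda v_i)v'_i$. Taking $\Lambda=x^{-1}$ and $\Lambda=x^{-1}\partial_x$ shows that $\xi$ and $\partial_x\xi$ vanish at $(P,P)$. As $P$ varies, this says that $\xi$ is doubly vanishing.
\end{proof}

\section{Doubly vanishing tensors on one component}\label{ell}

\begin{lem}\label{orders}
Let $L$ and $N$ have degrees $m$ and $m'$ on $(X,p,q)$, and let $\xi\neq0$ be doubly vanishing.
\begin{enumerate}
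\item[(a)] If $X$ is rational, then $\ord_p\xi+\ord_q\xi\le m+m'$. If equality holds, the forms at $p$ and $q$ agree.
\item[(b)] If $X$ is elliptic and $p-q$ is nontorsion, then $\ord_p\xi+\ord_q\xi\le m+m'-2$. If equality holds, then $\xi$ is determined by $L$, $N$ and its lowest-degree part at $(p,p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\xi$ is a polynomial in $x$ and $y$, and equality holds exactly when it is homogeneous.

In (b), choose bases of $H^0(L)$ and $H^0(N)$, each with distinct orders at $p$ and distinct orders at $q$. At most one element of each basis has all its zeros in $\{p,q\}$. If the inequality failed, every term of $\xi$ would involve one of these two elements. Then $\xi$ would have rank at most two, contrary to \eqref{moments}. For the last assertion, apply the inequality to the difference of two such tensors.
\end{proof}

From now on $E$ is elliptic with origin $p$, the point $q$ is nontorsion, and $\sigma,\zeta,\wp$ are the Weierstrass functions. We write $\QQ(E)$ for the field of moduli of $(E,p,q)\in M_{1,2}$. We call $E$ \emph{generic over} a subfield $F\subset\CC$ if $F\cdot\QQ(E)$ has transcendence degree $2$ over $F$. For a form $f$, we write $\QQ(f)$ for the field generated by the ratios of its entries.

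By the addition formula, $\zeta(\lambda+jq)-\zeta(\lambda)-j\zeta(q)$ and $\zeta(jq)-j\zeta(q)$ are rational functions over $\QQ$ in Weierstrass coordinates. So the conditions on zeta functions below are algebraic.

\begin{lem}\label{zeta}
Let $(e_j)$ be a nonzero finitely supported sequence with $\sum e_j=\sum je_j=0$. Put
\[
\Phi(\lambda)=\sum e_j\zeta(\lambda+jq),\qquad\Psi(\lambda)=\sum je_j\zeta(\lambda+jq).
\]
For general $(E,p,q)$, the elliptic function $\Phi$ has simple zeros. If also $\sum j^2e_j=0$, then $\Phi$ and $\Psi$ have no common zero.
\end{lem}

\begin{proof}
Write $E=\CC^*/\varepsilon^{\ZZ}$, and let $z,Q\in\CC^*$ represent $\lambda,q$. Up to a constant factor and an affine function of its argument, $\zeta$ equals
\[
Z(z)=\sum_{i\geq0}\frac{\varepsilon^iz}{1-\varepsilon^iz}-\sum_{i\geq1}\frac{\varepsilon^i/z}{1-\varepsilon^i/z}.
\]
So we may take $\Phi=\sum e_jZ(zQ^j)$ and $\Psi=\sum je_jZ(zQ^j)$. The assertions are constructible conditions. It is enough to prove them on a nonempty open set of pairs $(Q,\varepsilon)$.

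Let $\Sigma$ be the support of $(e_j)$. First take $\varepsilon=Q^\nu$, with $\nu$ an integer larger than the diameter of $\Sigma$, and let $Q\to0$. Then $\Phi$ has $|\Sigma|$ zeros. The set $\Sigma$ cuts the circle $\mathbb R/\nu\ZZ$ into arcs. If $|z|=|Q|^{-y}$ with $y$ inside an arc and $\min\Sigma<y<\min\Sigma+\nu$, then $\Phi$ tends to $-\sum_{j<y}e_j$. Call the arc \emph{null} if this limit is zero. Two adjacent arcs cannot both be null. We find zeros of two kinds.

\emph{A null arc with ends $j$ and $j'$.} Put $\beta=e_j/(zQ^j)$ and $\beta'=e_{j'}zQ^{j'}$, with an extra factor $\varepsilon$ in $\beta'$ for the arc from $\max\Sigma$ to $\min\Sigma$. At the middle of the arc, $\Phi=\beta'-\beta$ up to terms of smaller order. So $\Phi$ has two simple zeros there, at which $\beta'\sim\beta$. At these zeros $\Psi=\text{const}+(j'-j)\beta+o(\beta)$, which is nonzero for small $Q$.

\emph{A point of $\Sigma$ adjacent to no null arc.} Translate the indices so that this point is $0$. This translates $\lambda$ and changes $\Psi$ by a multiple of $\Phi$. Put
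\[
J=\max_{j\in\Sigma}|j|,\qquad A_0=\sum_{j<0}e_j,\qquad A_1=\sum_{j<0}je_j,\qquad\varepsilon=vQ^J.
\]
For $z\neq0,1$, the functions $\Phi$ and $\Psi$ are holomorphic in $(z,Q,v)$ near $Q=v=0$. At $Q=0$ they are
\begin{align*}
\Phi&=-A_0+e_0\frac z{1-z}+e_{-J}\frac{vz}{1-vz}-e_J\frac{v/z}{1-v/z},\\
\Psi&=-A_1-Je_{-J}\frac{vz}{1-vz}-Je_J\frac{v/z}{1-v/z}.
\end{align*}
Both $A_0$ and $A_0+e_0$ are nonzero. So $\Phi$ has a simple zero $z(Q,v)$, holomorphic near $(0,0)$, with $z(0,0)=A_0/(A_0+e_0)$.

Suppose that $\Psi$ vanishes identically along this zero, and set $Q=0$. Then $A_1=0$, and
\[
\alpha:=e_{-J}\frac{vz}{1-vz}=-e_J\frac{v/z}{1-v/z}.
\]
One of $e_{\pm J}$ is nonzero, so both are, and $\alpha$ is a nonconstant function of $v$. The equation $\Phi=0$ makes $z$ a M\"obius function of $\alpha$. But
\[
z^2=\frac{vz}{v/z}=\frac{\alpha-e_J}{\alpha+e_{-J}}
\]
has degree at most one in $\alpha$, a contradiction.

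We have found $|\Sigma|$ distinct simple zeros, so there are no others. They persist near $(Q,Q^\nu)$. Outside a nowhere dense analytic subset, $\Psi$ vanishes at none of them.
\end{proof}

Let $L_\lambda=\mc O_E(\lambda-p)$. A form is \emph{palindromic} if $f_a=f_{c-a}$ for some $c$ and all $a$, and its \emph{center} is then $c/2$.

\begin{prop}\label{link}
Let $\xi$ be a nonzero doubly vanishing tensor of sections of $L_\lambda$ and $L_{-\lambda}$, with poles allowed at $p$ and $q$. Suppose that $\ord_p\xi=n\neq-1$ and $\ord_q\xi=-n-2$. Let $f$ and $f'$ be the forms at $p$ and $q$.
\begin{enumerate}
\item[(a)] The field $\QQ(f')$ is algebraic over $\QQ(E)\cdot\QQ(f)$.
\item[(b)] If $E$ is generic over $\QQ(f)$, then $f$ and $f'$ are palindromic. Moreover, the entries at distance $|n+2|/2$ from the center are zero in $f$ and nonzero in $f'$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\lambda\in\ZZ q$, we twist by a multiple of $q-p$ and assume that $\lambda=0$. Put $h=n+2\neq1$ and $z_a=\lambda+(a+1)q$. Then
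\[
S_a(x)=\sigma(x)^a\sigma(x-q)^{-a-1}\sigma(x-z_a)
\]
is a section of $L_\lambda$. Define $T_b$ in the same way, with $-\lambda$ in place of $\lambda$. We claim that
\[
\xi=\sum_a c_a\,S_a\otimes T_{n-a}.
\]
If $\lambda\neq0$, the $S_a$ form a basis with orders $(a,-a-1)$ at $(p,q)$, and the claim follows. If $\lambda=0$, then $S_0=S_{-1}=1$. A basis with distinct orders at each point then consists of $1$, the other $S_a$, and a function with orders $(-1,-1)$. The last function cannot occur in $\xi$, because $n\neq-1$. The constant can be paired only with $T_n$ or $T_{n+1}$, and symmetrically. So the claim holds in this case too.

Put $\theta_a(x)=\sigma(x-z_a)\sigma(x+z_{a-h})$. Double vanishing means that $\sum c_a\theta_a=0$ and
\[
\big(\zeta(x)-\zeta(x-q)\big)\sum ac_a\theta_a+\sum c_a\sigma'(x-z_a)\sigma(x+z_{a-h})=0.
\]
So $\sum ac_a\theta_a$ vanishes at $p$ and at $q$. A nonzero combination of the $\theta_a$ has two zeros, with sum $hq\neq q$. Hence
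\begin{equation}\label{three}
\sum c_a\theta_a=\sum ac_a\theta_a=\sum c_a\sigma'(x-z_a)\sigma(x+z_{a-h})=0.
\end{equation}
Up to scalars, the two forms are
\[
f_a=c_a\sigma(z_a)\sigma(z_{a-h}),\qquad f'_a=c_a\sigma(z_{a-1})\sigma(z_{a-h+1}).
\]
Put $P_a=c_a\sigma'(z_a)\sigma(z_{a-h})$ and $R_a=c_a\sigma(z_a)\sigma'(z_{a-h})$. Thus $P_a=f_a\zeta(z_a)$ unless $z_a=0$, and $R_a=f_a\zeta(z_{a-h})$ unless $z_{a-h}=0$. Evaluate the third sum in \eqref{three}, and the derivatives of the first two, at $x=0$. This gives
\begin{equation}\label{PR}
\sum P_a=\sum R_a=0,\qquad\sum(a+1)P_a=\sum(a+1-h)R_a.
\end{equation}
Finally put $e_j=f_{j-1}-f_{j-1+h}$. By \eqref{moments}, $\sum e_j=\sum je_j=\sum j^2e_j=0$. The sequence $(e_j)$ is nonzero if $h\neq0$.

\emph{The case $\lambda\neq0$.} By \eqref{PR}, $\lambda$ is a zero of the nonconstant elliptic function $\sum f_a\zeta(\lambda+(a+1)q)$. So it is algebraic over $\QQ(E)\cdot\QQ(f)$, and (a) follows from Lemma~\ref{orders}(b).

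If $h\neq0$, then \eqref{PR} gives $\Phi(\lambda)=\Psi(\lambda)=0$. If $h=0$, then $c_a\theta_a=f_a\sigma(x)^2(\wp(z_a)-\wp(x))$. So $\sum f_a\wp(z_a)=0$, and the zero just found is multiple. In both cases Lemma~\ref{zeta} shows that $E$ is not generic over $\QQ(f)$. So (b) is vacuous.

\emph{The case $\lambda=0$.} Part (a) follows from Lemma~\ref{orders}(b). Note that $f_{-1}=f_{n+1}=0$. Suppose that $E$ is generic over $\QQ(f)$. Then any relation below among the $\zeta(jq)$, or among the $\wp(jq)$, holds identically in $q$. For $j\geq1$, each of these two families of functions is linearly independent, as one sees from their poles.

If $h\neq0$, the last relation in \eqref{PR} reads $\sum_{j\neq0}je_j\zeta(jq)=0$. Hence $e_{-j}=-e_j$ for $j\neq0$, and then $e_0=0$. Since
\[
\sum e_jx^j=(x^{h/2}-x^{-h/2})\sum f_ax^{a-n/2},
\]
we get $f_a=f_{n-a}$. If $h=0$, the same conclusion follows from $\sum P_a=0$, because $P_{-1}=0$. Now $\xi$ and its transpose have the same lowest-degree part at $(p,p)$. They are equal by Lemma~\ref{orders}(b), so $f'_a=f'_{n-a}$.

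It remains to show that $f'_{-1}\neq0$, or equivalently that $c_{-1}\neq0$. Suppose that $c_{-1}=0$. If $h\neq0$, then $\sum_{a\neq-1}f_a\zeta((a+1)q)=0$. This makes $f$ palindromic about $-1$ as well as about $n/2\neq-1$, which is impossible. If $h=0$, then $\sum_{a\neq-1}f_a\wp((a+1)q)=0$. This gives $f_a=-f_{n-a}$, so $f=0$, which is again impossible.
\end{proof}

\section{Smoothness of the scheme of inclusions}\label{chain}

\begin{prop}\label{bound}
Suppose that a general curve of genus $g$ carries an inclusion for which \eqref{space} contains a nonzero doubly vanishing tensor of rank at most $\kappa$. Then $d\geq6$ and
\[
g\le(d-5)\kappa+6d-1.
\]
\end{prop}

\begin{proof}
Choose $X_0$ so that the fields $\QQ(E_i)$ generate a field of transcendence degree $2g$ over $\QQ$. By hypothesis there is a degeneration to $X_0$ with such an inclusion, and such a tensor $\xi$, on $X_\eta$. After base change, the points of $D$ are rational. The aspects of $\xi$ are doubly vanishing and have rank at most $\kappa$. Here $m+m'=2g-2+d$.

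\emph{Step 1: orders.} Put $o_i=\ord_{p_i}\xi_{E_i}$ for $i\le g$, and $o_{g+1}=m+m'-\ord_{q_g}\xi_{E_g}$. Lemmas~\ref{node} and~\ref{orders} give $o_{i+1}\geq o_i+2$. Call $E_i$ \emph{tight} if equality holds. In that case equality holds in Lemma~\ref{orders}(b), and for $i<g$ the form at $q_i$ equals the form at $p_{i+1}$.

Since $o_1\geq2$ and $o_{g+1}\le m+m'-2$, we have
\[
\sum_{i=1}^g(o_{i+1}-o_i-2)\le d-6.
\]
So $d\geq6$, and at most $d-6$ of the $E_i$ are not tight. The tight ones fall into at most $d-5$ maximal strings of consecutive components, which we call \emph{runs}.

\emph{Step 2: components that miss $D$.} Let $E=E_i$ be tight, and suppose that no point of $D$ specializes to it. Then $L_E\otimes N_E=K_E(cp_i+c'q_i)$, where $c+c'=m+m'$ and $c-2(i-1)$ is the number of points of $D$ to the left of $E$. After twisting, $\xi_E$ is a tensor for some pair $L_\lambda,L_{-\lambda}$. Its orders are $n_i=o_i-c$ at $p_i$ and $-n_i-2$ at $q_i$.

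We claim that $n_i\neq-1$. The aspect $\xi_E$ lies in $W_E\otimes U'_E+V_E\otimes U_E$. Choose bases of $V_E$ and $U'_E$ that have distinct orders at $p_i$ and contain bases of $W_E$ and $U_E$. A term $v\otimes v'$ of $\xi_E$ of least order has $v\in W_E$ or $v'\in U_E$. In both cases the differential $vv'$ is a limit of holomorphic differentials on nearby fibers. A small loop around $p_i$ is null-homologous on those fibers, so $\Res_{p_i}vv'=0$. Since $vv'$ has order $n_i$ at $p_i$, the claim follows.

Thus Proposition~\ref{link} applies to $E$, with its two marked points taken in either order. Note also that $n_{i+1}=n_i$ if $E_i$ and $E_{i+1}$ are tight and $D$ misses both of them and the rational chain between them.

\emph{Step 3: the length of a run.} Fix a run. Let $\delta$ be the number of points of $D$ that specialize to it or to the rational chains between its members. We show that it has at most $\kappa-1+6\delta$ members.

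Among the forms at the marked points of the run, choose one, $f^0$, which is palindromic if possible. It has at most $\kappa$ nonzero entries and satisfies \eqref{moments}. So $\QQ(f^0)$ has transcendence degree at most $\kappa-3$. If $f^0$ is palindromic, the bound is $\lceil\kappa/2\rceil-2\le(\kappa-3)/2$.

Visit the members of the run one at a time, first moving right from $f^0$ and then moving left from it. At each stage, let $F_0$ be the field generated by the moduli of the members visited. Let $F$ be generated over $F_0$ by $f^0$ and the forms of those members, and let $\tau\geq0$ be the transcendence degree of $F$ over $F_0$. Suppose that we enter the next member $E$ through the form $f$. Since $E$ is generic over $F_0$, adjoining $\QQ(E)$ to both fields does not raise $\tau$, and lowers it unless $E$ is generic over $F$. There are three cases.
\begin{enumerate}
\item[(i)] \emph{$D$ meets $E$.} By Lemma~\ref{orders}(b), the other form of $E$ is determined by $f$ and the two line bundles $L_E$ and $N_E$. So $\tau$ rises by at most $2$.
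\item[(ii)] \emph{$D$ misses $E$, and $E$ is not generic over $\QQ(f)$.} By Proposition~\ref{link}(a), $\tau$ falls by at least $1$.
\item[(iii)] \emph{$D$ misses $E$, and $E$ is generic over $\QQ(f)$.} By Proposition~\ref{link}, $\tau$ does not rise and $f$ is palindromic.
\end{enumerate}
Let these cases occur $b_1$, $b_2$ and $b_3$ times, so that $b_1\le\delta$. If $f^0$ is not palindromic, then $b_3=0$ and $b_2\le\kappa-3+2b_1$, which gives the bound.

If $f^0$ is palindromic, then $b_2\le(\kappa-3)/2+2b_1$. Consider two neighbors visited in the same direction, with no point of $D$ on the chain between them. They cannot both be in case (iii). Indeed, they would have the same value of $n$. By Proposition~\ref{link}(b), an entry of their common form would then be both zero and nonzero. Hence
\[
b_3\le b_1+b_2+(\delta-b_1)+2,
\]
and so $b_1+b_2+b_3\le b_1+2b_2+\delta+2\le\kappa-1+6\delta$.

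Summing over the runs gives $g\le(d-6)+(d-5)(\kappa-1)+6d=(d-5)\kappa+6d-1$.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a general curve of genus $g$, and let $(L,V,D,W)\in G(C)$. Put
\[
\kappa=\min\{s+1,\ k+h^1(L),\ \sqrt{2g}\}.
\]
If $d\le5$ or $g\geq(d-5)\kappa+6d$, then $G(C)$ is smooth of dimension $\rho+\mu$ at this point. In particular, $G(C)$ is everywhere smooth of dimension $\rho+\mu$ if
\[
d\le5,\qquad\text{or}\qquad g\geq(s+7)d,\qquad\text{or}\qquad g\geq2d^2.
\]
\end{thm}

\begin{proof}
A tensor in \eqref{space} has rank at most $s+1$ and at most $k+h^1(L)$. Its rank is also at most each of $h^0(L)$, $h^1(M)$ and $h^0(M)+h^1(L)$. So the square of its rank is at most
\[
2\max\{h^0(M)h^1(M),\ h^0(L)h^1(L)\},
\]
which is at most $2g$ by the Brill--Noether theorem. Thus its rank is at most $\kappa$.

The numerical hypothesis defines an open subset of $\mc H$. By Propositions~\ref{tensor} and~\ref{bound}, this subset is smooth of dimension $\dim S+\rho+\mu$ once $S$ is shrunk. Generic smoothness gives the first assertion.

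Now let $d\geq6$. If $g\geq(s+7)d$, the hypothesis holds because $\kappa\le s+1$. If $g\geq2d^2$, then $(d-5)\sqrt{2g}+6d\le g-10d+6d<g$.
\end{proof}

\section{The remaining range}\label{open}

We have not proved that $G(C)$ is smooth in all cases. By Theorems~\ref{general} and~\ref{main}, a singular point on a general curve would require
\[
\rho>0,\qquad d\geq6,\qquad g<\min\{2d^2,(s+7)d\},
\]
and it would have to lie over a proper closed subset of $G^s_m(C)$.

To see the size of the gap, consider complete series with $u=k$. By \cite{F1}, inclusions exist only if $\rho+\mu\geq0$, that is, only if $g\geq k^2+(k-1)d$. Theorem~\ref{main} applies once $g\geq2k(d-5)+6d$. When $k$ is large and $d$ is much larger, these two bounds differ by a factor of about two.

\end{document}
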